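\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HL}{\mathrm{M}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\Sym}{\mathbb{M}_lS^m_{\rho,\delta}(\mathbb{R}^n)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Optimal estimates for pseudo-differential operators]{Optimal sharp maximal function estimates and critical order bounds for multilinear pseudo-differential operators}
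\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the parameters for which $l$-linear pseudo-differential operators of type $(\rho,\delta)$, $0\le\rho,\delta<1$, obey a pointwise estimate between the Fefferman--Stein sharp maximal function and the multi-sublinear maximal function with exponents $r_1,\dots,r_l\ge1$. This completes a theorem of Park and Tomita. The same method gives, for every $l$, boundedness on products of Hardy spaces at the critical order, and sparse domination at the critical order down to $L^1$ averages. The orders are best possible, also when $\delta>\rho$.
\end{abstract}

\maketitle

\section{Introduction}

For $0<s<\infty$ and a cube $Q\subset\Rn$, put $\av{f}_{s,Q}:=(|Q|^{-1}\int_Q|f|^s)^{1/s}$. The homogeneous and inhomogeneous sharp maximal functions are
\begin{align*}
\mathscr{M}^\sharp_sf(x)&:=\sup_{Q\ni x}\inf_{c\in\mathbb C}\av{f-c}_{s,Q},\\
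\mathcal{M}^\sharp_sf(x)&:=\sup_{Q\ni x,\ \ell(Q)\ge1}\av{f}_{s,Q}+\sup_{Q\ni x,\ \ell(Q)<1}\inf_{c\in\mathbb C}\av{f-c}_{s,Q},
\end{align*}
so that $\mathscr{M}^\sharp_sf\le\mathcal{M}^\sharp_sf$. For $\vec f=(f_1,\dots,f_l)$ and $\vec r=(r_1,\dots,r_l)$, let
$$\HL_sf(x):=\sup_{Q\ni x}\av{f}_{s,Q},\qquad \MM_{\vec r}(\vec f)(x):=\sup_{Q\ni x}\prod_{j=1}^l\av{f_j}_{r_j,Q}.$$
The second operator goes back to \cite{LOPTT}. By the inequality of Fefferman and Stein \cite{FS}, a pointwise bound for the sharp maximal function of $T(\vec f)$ in terms of $\MM_{\vec r}(\vec f)$ passes weighted estimates from $\MM_{\vec r}$ to $T$.

Let $l\ge1$. A smooth function $\sigma$ on $\Rn\times(\Rn)^l$ belongs to the H\"ormander class $\Sym$ if
\begin{equation}\label{class}
\big|\partial_x^\alpha\partial_{\vec\xi}^{\beta}\sigma(x,\vec\xi)\big|\le C_{\alpha,\beta}(1+|\vec\xi|)^{m+\delta|\alpha|-\rho|\beta|}
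\end{equation}
for all multi-indices $\alpha,\beta$. We call $\sigma$ a \emph{rough} symbol of order $m$ and type $\rho$ if it is only measurable in $x$ and satisfies \eqref{class} for $\alpha=0$. In either case we set
$$T_\sigma(\vec f)(x):=\int_{(\Rn)^l}\sigma(x,\vec\xi)\prod_{j=1}^l\wh{f_j}(\xi_j)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_l)}\,d\vec\xi,\qquad f_j\in\mathscr S(\Rn).$$
We leave aside the Calder\'on--Zygmund case $\rho=1$. All the critical orders below are values of one function. For $0<p\le\infty$ write $a(p):=\max(\frac1p,\frac12)$ and $b(p):=\min(\frac1p,\frac12)$, and define
$$\mu:=\max(\rho,\delta),\qquad m_{\rho,\delta}(\vec p;q):=-n(1-\rho)\sum_{j=1}^la(p_j)+n(1-\mu)\,b(q).$$

Sharp maximal function estimates for $l=1$ were proved by Chanillo and Torchinsky \cite{CT} and by Miyachi and Yabuta \cite{MY}. Park and Tomita removed a restriction on $\rho$ from these results and passed to general $l$.

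\begin{oldthm}[\cite{PT1} for $\rho>0$, \cite{PT2} for $\rho=0$]\label{thmA}
Let $0\le\rho<1$, $1<r\le2$ and $m=-\frac{nl}{r}(1-\rho)$. If $\sigma\in\mathbb M_lS^m_{\rho,\rho}(\Rn)$, then
$$\mathcal M^\sharp_{r/l}\big(T_\sigma(\vec f)\big)(x)\lesssim\MM_{(r,\dots,r)}(\vec f)(x).$$
\end{oldthm}

For $l=1$, Wang \cite{W25} allowed every $\delta<1$ and obtained a version for $r=1$; see also \cite{WHZ}. For $l=2$, he stated in \cite{W26} an estimate with two different exponents $r_1,r_2>1$, and noted that the tools for larger $l$ were missing. Our first main result settles the problem for all $l$ and all exponents $r_j\ge1$.

\begin{theorem}\label{thm1}
Let $l\ge1$, $0\le\rho,\delta<1$, $m\in\mathbb R$, $0<s<\infty$, and $1\le r_1,\dots,r_l<\infty$ with $1/r=1/r_1+\dots+1/r_l$. The following are equivalent.
\begin{enumerate}
\item $s\le r$ and $m\le m_{\rho,\delta}(\vec r;\infty)=-n(1-\rho)\sum_{j=1}^l\max(\frac1{r_j},\frac12)$.
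\item Every $\sigma\in\Sym$ satisfies
$$\mathcal M^\sharp_s\big(T_\sigma(\vec f)\big)(x)\lesssim\MM_{\vec r}(\vec f)(x)$$
for all $x\in\Rn$ and $f_1,\dots,f_l\in\mathscr S(\Rn)$.
\item The same holds with $\mathscr M^\sharp_s$ in place of $\mathcal M^\sharp_s$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thmA} is the implication (1)$\Rightarrow$(2) for $\delta=\rho$ and $r_1=\dots=r_l\in(1,2]$. The bilinear estimate in \cite{W26} is stated with $\mathscr M^\sharp_1$. Theorem \ref{thm1} shows that the exponent $1$ has to be lowered to $r$ when $1/r_1+1/r_2>1$.
\end{remark}

Theorem \ref{thm1} yields the critical order for boundedness only when all the exponents are infinite. For finite exponents the following is known. Let $H^p$ and $h^p$ be the Hardy and local Hardy spaces, with $H^\infty:=L^\infty$.

\begin{oldthm}[\cite{MT13,MT19,MT20} for $\delta\le\rho$, \cite{W26} for $\delta>\rho$]\label{thmB}
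Let $0\le\rho,\delta<1$, $0<p_1,p_2\le\infty$, $1/p=1/p_1+1/p_2$, and $m\le m_{\rho,\delta}(\vec p;p)$. If $\sigma\in\mathbb M_2S^m_{\rho,\delta}(\Rn)$, then $T_\sigma$ maps $H^{p_1}\times H^{p_2}$ to $L^p$ (to $BMO$ if $p=\infty$).
\end{oldthm}

For $l\ge3$, Kato, Miyachi and Tomita \cite{KMT} reached the critical order when $\rho=\delta=0$, even with target $h^p$. For $\rho>0$, Park and Tomita pointed out that no multilinear extension of Theorem \ref{thmB} was known, and they proved one below the critical order \cite[Proposition 1.3]{PT1}. Whether the order is optimal for $\delta>\rho$ is left open in \cite{W26}, both for $l=2$ and for $l=1$, $p\ne2$. Our second main result answers these questions. Put $X^p:=L^p$ and $Y^p:=h^p$ for $p<\infty$, and $X^\infty=Y^\infty:=bmo$, where $\|f\|_{bmo}:=\|\mathcal M_1^\sharp f\|_{L^\infty}$.

\begin{theorem}\label{thm2}
Let $l\ge1$, $0\le\rho,\delta<1$, and $0<p_1,\dots,p_l\le\infty$ with $1/p=1/p_1+\dots+1/p_l$. Then every $\sigma\in\Sym$ satisfies
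\begin{equation}\label{bdd}
\big\|T_\sigma(\vec f)\big\|_{X^p}\lesssim\prod_{j=1}^l\|f_j\|_{Y^{p_j}},\qquad f_1,\dots,f_l\in\mathscr S(\Rn),
\end{equation}
if and only if $m\le m_{\rho,\delta}(\vec p;p)$. This condition remains necessary if $Y^{p_j}$ is replaced by $H^{p_j}$, and $X^\infty$ by $BMO$.
\end{theorem}

We turn to weighted estimates, in the stronger form of sparse domination. A family $\mathcal S$ of cubes is sparse if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. It is known \cite{CDO,Ni} that
$$\sup_{\mathcal S\text{ sparse}}\sum_{Q\in\mathcal S}|Q|\prod_{j=0}^l\av{f_j}_{r_j,Q}\sim\big\|\MM_{(r_0,\vec r)}(f_0,\vec f)\big\|_{L^1}.$$
A sparse bound is therefore an inequality
\begin{equation}\label{sparse}
\Big|\int_{\Rn}T_\sigma(\vec f)\,f_0\,dx\Big|\lesssim\big\|\MM_{(r_0,\vec r)}(f_0,\vec f)\big\|_{L^1},
\end{equation}
which we consider for $f_1,\dots,f_l\in\mathscr S(\Rn)$ and bounded, compactly supported $f_0$. Below the critical order, such bounds were proved in \cite{BC} for $l=1$ and in \cite{CXY} for $m<-nl(1-\rho)$. Endpoint results for linear Fourier multipliers are in \cite{BRS}. The closest result to ours is due to Cao, Du and Yabuta.

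\begin{oldthm}[\cite{CDY}]\label{thmC}
Let $l=2$, $0<\rho<1$, $0\le\delta\le\rho$, and $1<r_0,r_1,r_2<\infty$ with $1/r_0+1/r_1+1/r_2>1$. Then \eqref{sparse} holds, with a constant controlled by finitely many seminorms of $\sigma$, if and only if $m\le m_{\rho,\delta}(\vec r;r_0')$.
\end{oldthm}

Our third main result allows any $l$, the exponents $r_j=1$, the range $\delta>\rho$, and rough symbols.

\begin{theorem}\label{thm3}
Let $l\ge1$, $0<\rho<1$, $0\le\delta<1$, and $1\le r_0,\dots,r_l<\infty$ with $\sum_{j=0}^l1/r_j>1$. If $l=r_0=1$, assume also that $\delta\le\rho$. Then \eqref{sparse} holds for every $\sigma\in\Sym$ if and only if $m\le m_{\rho,\delta}(\vec r;r_0')$.

Moreover, if $l\ge2$ and $r_0=1$, then \eqref{sparse} holds for every rough symbol of type $\rho$ and order $m=-n(1-\rho)\sum_{j=1}^la(r_j)$.
\end{theorem}

We make no claim about sparse bounds when $\rho=0$, or when $l=r_0=1$ and $\delta>\rho$.

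\begin{remark}
Let $1\le r\le2$ and $r<p_1,\dots,p_l<\infty$. By \cite{LMO,Ni}, the bound \eqref{sparse} with $r_0=1$ and $r_1=\dots=r_l=r$ implies the $L^{p_1}(w_1)\times\dots\times L^{p_l}(w_l)\to L^p(\prod_jw_j^{p/p_j})$ estimate for $(w_1,\dots,w_l)$ in the class $A_{\vec p/r}$ of \cite{LOPTT}. Hence the weighted inequality \cite[Theorem 1.6]{PT1} for symbols of order $-\frac{nl}r(1-\rho)$, $l\ge2$, is also true for $r=1$, and it needs no regularity in $x$.
\end{remark}

Theorem \ref{thm3} also gives weak type estimates at the critical order. For $l=1$ they go back to \cite{Fe,AH}.

\begin{corollary}
Let $0<\rho<1$, $0\le\delta<1$, and $1\le p_1,\dots,p_l<\infty$ with $\min_jp_j=1$ and $1/p=\sum_j1/p_j$. If $m\le m_{\rho,\delta}(\vec p;p)$ and $\sigma\in\Sym$, then
$$\|T_\sigma(\vec f)\|_{L^{p,\infty}}\lesssim\prod_{j=1}^l\|f_j\|_{L^{p_j}},\qquad f_1,\dots,f_l\in\mathscr S(\Rn).$$
\end{corollary}

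The deduction is standard. Since $b(p)=b(2)$, we have \eqref{sparse} with $r_0=2$ and $\vec r=\vec p$. Normalize $\|f_j\|_{L^{p_j}}=1$, and let $E$ be a bounded subset of $\{|T_\sigma(\vec f)|>\lambda\}$ with $|E|>0$. For large $C$, the set $E'$ of points of $E$ at which $\HL_{p_j}f_j\le C|E|^{-1/p_j}$ for all $j$ satisfies $|E'|\ge|E|/2$. If $|f_0|\le\chi_{E'}$, then only cubes meeting $E'$ matter, and so
$$\MM_{(2,\vec p)}(f_0,\vec f)\le\HL_2f_0\prod_{j=1}^l\min\big(\HL_{p_j}f_j,\,C|E|^{-1/p_j}\big).$$
Choose finite $q_0>2$ and $q_j>p_j$ with $\sum_{j=0}^l1/q_j=1$. The factors on the right have $L^{q_j}$ norms at most constant multiples of $|E|^{1/q_0}$ and $|E|^{1/q_j-1/p_j}$, respectively. Thus $\lambda|E|\lesssim\int_{E'}|T_\sigma(\vec f)|\lesssim|E|^{1-1/p}$, which is the assertion.

\medskip

The three theorems have a common proof. We bound the part of $T_\sigma$ at frequency $2^k$ by a product of local Fourier norms, one for each function. Each norm carries a weight that vanishes at the origin of the frequency space. This makes the $j$th factor $\ell^{p_j}$-summable in $k$, wherever the frequencies of $f_j$ lie, and the critical sum over $k$ is then an instance of H\"older's inequality. The local norms are relatives of the Wiener amalgam norms used in \cite{KMT} and of the subdyadic square functions of \cite{BB}. A gain from low frequencies was already exploited for $l=2$ in \cite{MT20}.

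\medskip

{\bf Notation.} Cubes have sides parallel to the axes, and $c_Q$, $\ell(Q)$ are the center and side-length of $Q$. We write $\chi_U$ for the characteristic function of $U$ and $p'$ for the conjugate exponent of $p$. Constants implied by $\lesssim$ and $\sim$ may depend on the fixed parameters and on finitely many of the constants in \eqref{class}, but not on $k$, the functions, or the cubes.

\medskip

{\bf Organization.} Section \ref{sec:dec} contains the decomposition of the operator, and Section \ref{sec:main} the main estimates. The sufficiency parts of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}. All the necessity statements are proved in Section \ref{sec:nec}.

\section{Decomposition of multilinear pseudo-differential operators}\label{sec:dec}

Let $\{\Psi_k\}_{k\ge0}$ be a standard Littlewood--Paley partition of unity on $(\Rn)^l$, with $\Psi_k$ supported in
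$$\Sigma_0:=\{|\vec\xi|\le2\},\qquad\Sigma_k:=\{2^{k-1}\le|\vec\xi|\le2^{k+1}\}\quad(k\ge1).$$
Put $\sigma_k:=\sigma\Psi_k$. Then $T_\sigma(\vec f)=\sum_kT_{\sigma_k}(\vec f)$, with uniform convergence. We use the scales
$$t_k:=2^{-k\rho},\qquad\tau_k:=2^{-k\mu},\qquad R_k:=2^kt_k,\qquad\wt R_k:=2^k\tau_k.$$
Thus $2^{-k}\le\tau_k\le t_k\le1$, both $R_k$ and $\wt R_k$ grow geometrically, and
\begin{equation}\label{symk}
\big|\partial_x^\alpha\partial_{\vec\xi}^\beta\sigma_k(x,\vec\xi)\big|\lesssim2^{km}\tau_k^{-|\alpha|}t_k^{|\beta|}.
\end{equation}

Fix an integer $J$, large in terms of $n$, $l$ and the exponents under consideration. Define
$$\omega(y):=(1+|y|^2)^{-J},\qquad\omega_{x,t}(y):=\omega\Big(\frac{y-x}t\Big),\qquad[f]_r(x,t):=\Big(\frac1{t^n}\int|f|^r\omega_{x,t}\Big)^{1/r}.$$
For exponents in $[1,\infty)$, these averages have the following elementary properties, which are verified in the appendix:
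\begin{align}
\big\langle[f]_r(\cdot,t)\big\rangle_{r,Q}&\lesssim[f]_r\big(c_Q,\max(t,\ell(Q))\big),\label{tail1}\\
[f\chi_{(3Q)^c}]_r(x,t)&\lesssim\frac t{\ell(Q)}\,[f]_r(c_Q,\ell(Q))&&\text{if }x\in Q,\ t\le\ell(Q),\label{tail2}\\
\prod_j[f_j]_{r_j}(z,t)&\lesssim\MM_{\vec r}(\vec f)(x)&&\text{if }|x-z|\lesssim t.\label{tail3}
\end{align}
In \eqref{tail3} any fixed number of functions is allowed.

Next let $\psi(\xi):=|\xi|^{1/8}\omega(\xi)$ and $\psi_k(\xi):=\psi(2^{-k}\xi)$ for $\xi\in\Rn$. For $0\le\theta<1$ and $0<p\le\infty$, writing $t=2^{-k\theta}$ and $R=2^kt$, we define the local Fourier norms
\begin{equation}\label{defAB}
\cB_k^\theta f(x):=t^{-n/2}\big\|\psi_k\,\wh{f\omega_{x,t}}\big\|_{L^2},\qquad\cA_k^{\theta,p}f(x):=R^{-n(a(p)-1/2)}\,\cB_k^\theta f(x).
\end{equation}
The operator $T_{\sigma_k}$ will be controlled by
$$F_k(x):=2^{km}R_k^{nl/2}\prod_{j=1}^l\cB_k^\rho f_j(x).$$
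Directly from the definitions,
\begin{equation}\label{order}
F_k\le\wt R_k^{\,nb(q)}\prod_{j=1}^l\cA_k^{\rho,p_j}f_j\qquad\text{if }m\le m_{\rho,\delta}(\vec p;q).
\end{equation}

The next lemma inserts the windows $\omega_{z,t_k}$ into the operator without any error term. The device is familiar from proofs of the Calder\'on--Vaillancourt theorem; see for instance \cite{CM}.

\begin{lemma}\label{window}
Let $z\in\Rn$ and $h_j:=f_j\omega_{z,t_k}$. There is a symbol $\sigma_{k,z}$ supported in $\Rn\times\Sigma_k$ such that $T_{\sigma_k}(\vec f)=T_{\sigma_{k,z}}(\vec h)$ and, for every fixed $C$,
$$\big|\partial_y^\alpha\sigma_{k,z}(y,\vec\xi)\big|\lesssim_C2^{km}\tau_k^{-|\alpha|}\qquad\text{if }|y-z|\le Ct_k.$$
For rough symbols this holds with $\alpha=0$.
\end{lemma}

\begin{proof}
Write $t=t_k$. We have $T_{\sigma_k}(\vec f)(y)=\int K(y,\vec v)\prod_jf_j(y-v_j)\,d\vec v$, where $K(y,\cdot)$ is the inverse Fourier transform of $\sigma_k(y,\cdot)$. Since $1/\omega$ is a polynomial, there is a finite expansion
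$$\prod_{j=1}^l\omega_{z,t}(y-v_j)^{-1}=\sum_\beta\pi_\beta\Big(\frac{y-z}t\Big)\Big(\frac{\vec v}t\Big)^\beta$$
with polynomials $\pi_\beta$ that depend only on $n,l,J$. Multiplying $K$ by $\vec v^{\,\beta}$ amounts to applying $(-2\pi i)^{-|\beta|}\partial_{\vec\xi}^\beta$ to $\sigma_k$. So we may take
$$\sigma_{k,z}(y,\vec\xi):=\sum_\beta\pi_\beta\Big(\frac{y-z}t\Big)(-2\pi it)^{-|\beta|}\partial_{\vec\xi}^\beta\sigma_k(y,\vec\xi).$$
The bounds follow from \eqref{symk} and $t^{-1}\le\tau_k^{-1}$.
\end{proof}

\section{Main estimates for multilinear operators}\label{sec:main}

\subsection{Key Estimates}

Our first proposition concerns a single frequency scale.

\begin{proposition}\label{key1}
Let $0\le\rho,\delta<1$, $m\in\mathbb R$, $\sigma\in\Sym$, and $k\ge0$.
\begin{enumerate}
\item If $|y-z|\le\sqrt n\,t_k$, then
$$|T_{\sigma_k}(\vec f)(y)|+2^{-k}|\nabla T_{\sigma_k}(\vec f)(y)|\lesssim F_k(z).$$
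The bound for the first term also holds for rough symbols.
\item For every cube $Q$ and $0<s<\infty$,
$$\av{T_{\sigma_k}(\vec f)}_{s,Q}\lesssim\min\big(2^k\ell(Q),\wt R_k\big)^{-nb(s)}\av{F_k}_{s,Q}.$$
\item If $g$ is bounded and compactly supported, then
$$\Big|\int T_{\sigma_k}(\vec f)\,g\,dx\Big|\lesssim\wt R_k^{-n/2}\int F_k\,\cB_k^\mu g\,dx.$$
\end{enumerate}
\end{proposition}

The second one allows us to sum over the scales. Its last part is in the spirit of Fefferman's weak type argument for strongly singular integrals \cite{Fe}.

\begin{proposition}\label{key2}
Let $0\le\theta<1$.
\begin{enumerate}
\item If $1\le r<\infty$, then $\cA_k^{\theta,r}f(x)\lesssim[f]_r(x,2^{-k\theta})$.
\item Let $0<p\le\infty$ and $f\in Y^p$, with $f\in\mathscr S(\Rn)$ if $p<1$. Then
$$\Big\|\big\{\|\cA_k^{\theta,p}f\|_{L^p}\big\}_{k\ge0}\Big\|_{\ell^p}\lesssim\|f\|_{Y^p}.$$
\item Let $\theta>0$, $f\in L^1$, $\lambda>0$, and $d(x):=\dist(x,\{\HL_1f\le\lambda\})$. For every fixed $C$,
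$$\sum_{k\ge0}\int_{\{d\le C2^{-k\theta}\}}\big(\cA_k^{\theta,1}f\big)^2\,dx\lesssim_C\lambda\|f\|_{L^1}.$$
\end{enumerate}
\end{proposition}

Two observations prepare the proof of Proposition \ref{key1}. First, $|\xi|^{-1/8}$ is locally in $L^6$, and so
\begin{equation}\label{psiinv}
\|1/\psi_k\|_{L^e(|\xi|\le C2^k)}\lesssim_C2^{kn/e},\qquad2\le e\le6.
\end{equation}
Second, given $z$, let $h_j$ be as in Lemma \ref{window}, and put
$$H_j:=|\wh{h_j}|\chi_{\{|\xi|\le2^{k+1}\}},\qquad\beta_j:=\|\psi_k\wh{h_j}\|_{L^2}.$$
By H\"older's inequality, \eqref{psiinv} and the definition of $F_k$,
\begin{equation}\label{Hj}
\|H_j\|_{L^q}\lesssim2^{kn(\frac1q-\frac12)}\beta_j\quad\Big(1\le q\le\frac32\Big),\qquad F_k(z)=2^{km}2^{knl/2}\prod_{j=1}^l\beta_j.
\end{equation}
The following lemma shows that the output, too, gains at low frequencies. Fix a nonnegative $\varphi\in C_c^\infty(\Rn)$ equal to $1$ on $[-\frac12,\frac12]^n$.

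\begin{lemma}\label{output}
Let $u_x(y):=\varphi((y-x)/\tau_k)\,T_{\sigma_k}(\vec f)(y)$. If $|x-z|\le\sqrt n\,t_k$, then
$$\big\|\wh{u_x}/\psi_k\big\|_{L^2}\lesssim2^{-kn/2}F_k(z).$$
\end{lemma}

\begin{proof}
Let $N:=2J+n$ and $\Omega(\zeta):=\tau_k^n(1+\tau_k|\zeta|)^{-N}$, so that $\|\Omega\|_{L^1}\sim1$. By Lemma \ref{window} and integration by parts, the Fourier transform in $y$ of $\varphi((y-x)/\tau_k)\sigma_{k,z}(y,\vec\xi)$ is bounded by a constant times $2^{km}\Omega$. Hence $|\wh{u_x}|\lesssim2^{km}U$, where
$$U(\eta):=\int_{\Sigma_k}\Omega(\eta-\xi_1-\dots-\xi_l)\prod_{j=1}^lH_j(\xi_j)\,d\vec\xi.$$
In view of \eqref{Hj}, it is enough to prove
\begin{equation}\label{Ugoal}
\|U/\psi_k\|_{L^2}\lesssim2^{kn(l-1)/2}\prod_{j=1}^l\beta_j.
\end{equation}

Suppose first that $|\eta|\ge l2^{k+2}$, or that $k=0$, or that $l=1$, $k\ge1$ and $|\eta|\le2^{k-2}$. Since $\wt R_k\ge1$, in each of these cases we have
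$$\Omega(\eta-\xi_1-\dots-\xi_l)\lesssim2^{-kn}(1+2^{-k}|\eta|)^{-N},\qquad\vec\xi\in\Sigma_k.$$
By \eqref{Hj} with $q=1$, it follows that $U(\eta)\lesssim2^{-kn}(1+2^{-k}|\eta|)^{-N}2^{knl/2}\prod_j\beta_j$. As $(1+|\cdot|)^{-N}/\psi\in L^2$, these $\eta$ contribute at most the right side of \eqref{Ugoal}.

If $l=1$, only the case $k\ge1$, $|\eta|\sim2^k$ remains. There $\psi_k\sim1$, and also $\psi_k\sim1$ on $\Sigma_k$. So Young's inequality gives \eqref{Ugoal}.

If $l\ge2$, the region $|\eta|<l2^{k+2}$ remains. Put $q:=(l+1)/l\le3/2$ and
$$\frac1e:=\frac1q-\frac12=\frac12-\frac1{l+1}=\frac{l-1}{2(l+1)}\ge\frac16.$$
We have $U\le\Omega*H_1*\dots*H_l$. Young's inequality and \eqref{Hj} give
$$\|U\|_{L^{l+1}}\lesssim\prod_{j=1}^l\|H_j\|_{L^q}\lesssim2^{knl/e}\prod_{j=1}^l\beta_j.$$
By H\"older's inequality and \eqref{psiinv}, the $L^2$ norm of $U/\psi_k$ on our region is at most a constant times $2^{kn(l+1)/e}\prod_j\beta_j$. This proves \eqref{Ugoal}, because $(l+1)/e=(l-1)/2$.
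\end{proof}

\begin{proof}[Proof of Proposition \ref{key1}]
(1) Lemma \ref{window} and \eqref{Hj} give
$$|T_{\sigma_k}(\vec f)(y)|\lesssim2^{km}\prod_j\|H_j\|_{L^1}\lesssim F_k(z).$$
A derivative in $y$ costs at most a constant times $\tau_k^{-1}+2^k\le2^{k+1}$.

(2) Let $P$ be a cube with $\ell(P)\le\tau_k$, and let $z\in P$. On $P$ we have $T_{\sigma_k}(\vec f)=u_{c_P}$. Since $\psi$ is bounded, Lemma \ref{output} yields
$$\av{T_{\sigma_k}(\vec f)}_{2,P}\lesssim(2^k\ell(P))^{-n/2}F_k(z).$$
We apply H\"older's inequality if $s\le2$, and we combine this bound with (1) if $s>2$. In both cases
$$\av{T_{\sigma_k}(\vec f)}_{s,P}\lesssim(2^k\ell(P))^{-nb(s)}\inf_PF_k.$$
This proves (2) when $\ell(Q)\le\tau_k$. A larger cube is a union of congruent cubes $P$ with $\tau_k/2<\ell(P)\le\tau_k$, and we sum over these.

(3) With $c:=\int\varphi\omega>0$, Fubini's theorem gives
$$\int T_{\sigma_k}(\vec f)\,g\,dy=\frac1{c\,\tau_k^n}\int\Big(\int u_x\,g\,\omega_{x,\tau_k}\,dy\Big)dx.$$
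By Parseval's identity, the Cauchy--Schwarz inequality and Lemma \ref{output} with $z=x$, the inner integral is bounded by a constant times $2^{-kn/2}F_k(x)\,\tau_k^{n/2}\,\cB_k^\mu g(x)$. The claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{key2}}

In this subsection $t=2^{-k\theta}$ and $R=2^kt$, and we drop $\theta$ from the notation \eqref{defAB}.

\subsubsection{Proof of (1)}
Let $1\le r\le2$. By the H\"older and Hausdorff--Young inequalities,
$$\big\|\psi_k\wh{f\omega_{x,t}}\big\|_{L^2}\lesssim2^{kn(\frac1r-\frac12)}\|f\omega_{x,t}\|_{L^r}\le2^{kn(\frac1r-\frac12)}t^{n/r}[f]_r(x,t).$$
This is the assertion. If $r>2$, then $\cA_k^rf=\cA_k^2f$ and $[f]_2\lesssim[f]_r$.

\subsubsection{Proof of (2)}\mbox{}

{\bf The case $p=2$.} For fixed $\xi$, the function $x\mapsto\wh{f\omega_{x,t}}(\xi)$ is the convolution of $f(y)e^{-2\pi iy\cdot\xi}$ with $\omega(\cdot/t)$. Plancherel's theorem in $x$ therefore gives
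$$\|\cB_kf\|_{L^2}^2=\iint\psi\big(2^{-k}\eta-R^{-1}\zeta\big)^2|\wh\omega(\zeta)|^2|\wh f(\eta)|^2\,d\zeta\,d\eta.$$
The function $\psi$ is H\"older continuous of order $1/8$ on $\Rn$. Thus
$$\|\cB_kf\|_{L^2}^2\lesssim\int\big(\psi_k(\eta)^2+R^{-1/4}\big)|\wh f(\eta)|^2\,d\eta.$$
The sum over $k$ of the expression in parentheses is bounded uniformly in $\eta$.

{\bf The case $2<p\le\infty$.} Let $f\in bmo$, and let $c$ be its mean on the cube with center $x$ and side-length $t$. Then $|c|\lesssim(1+k)\|f\|_{bmo}$. By (1) and the John--Nirenberg inequality, $\cB_k(f-c)(x)\lesssim\|f\|_{bmo}$. For the constant function,
$$\cB_k1(x)=\|\psi(R^{-1}\cdot)\,\wh\omega\|_{L^2}\lesssim R^{-1/8}.$$
Hence $\cB_kf(x)\lesssim\|f\|_{bmo}$, which is the case $p=\infty$. Since $\cA_k^p=\cB_k$ for $p\ge2$, the Marcinkiewicz theorem gives the range $2<p<\infty$.

{\bf The case $0<p\le1$.} Let $D:=\lfloor n(1/p-1)\rfloor+1$, so that $(n+D)p>n$. By Goldberg's atomic decomposition \cite{Go}, $f=\sum_i\lambda_i\mathfrak a_i$ in $h^p$, with $\sum_i|\lambda_i|^p\lesssim\|f\|_{h^p}^p$. Each atom $\mathfrak a$ is supported in a cube $Q$ of some side-length $\ell$ and satisfies $|\mathfrak a|\le\ell^{-n/p}$. If $\ell<1$, its moments of order less than $D$ vanish.

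The function $\omega_{x,t}(y)e^{-2\pi iy\cdot\xi}$ has bounded derivatives of all orders, so it belongs to the dual of $h^p$. Consequently $\cA_k^pf\le\sum_i|\lambda_i|\cA_k^p\mathfrak a_i$, and it suffices to show that
\begin{equation}\label{atom}
\sum_{k\ge0}\|\cA_k^p\mathfrak a\|_{L^p}^p\lesssim1.
\end{equation}

Put $L:=\max(\ell,t)$. For $y\in Q$ we have $\omega_{x,t}(y)\lesssim\omega_{x,L}(c_Q)$. Also $t^{-n}\int_Q\omega_{x,t}\lesssim(\ell/L)^n$. Hence
$$\cB_k\mathfrak a(x)\lesssim t^{-n/2}\|\mathfrak a\,\omega_{x,t}\|_{L^2}\lesssim\ell^{-n/p}(\ell/L)^{n/2}\,\omega_{x,L}(c_Q)^{1/2},$$
and therefore
$$\|\cA_k^p\mathfrak a\|_{L^p}^p\lesssim(R\ell/L)^{-n(1-p/2)}=\min(2^k\ell,R)^{-n(1-p/2)}.$$
The sum of these terms over $k$ with $2^k\ell\ge1$ is bounded.

Now let $2^k\ell<1$, so that $\ell<t\le1$. On $Q$, the derivatives of order $D$ of $\omega_{x,t}(y)e^{-2\pi iy\cdot\xi}$ are bounded by a constant times $(2^k+|\xi|)^D\omega_{x,t}(c_Q)$. Taylor's formula and the moment conditions give
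$$\big|\wh{\mathfrak a\,\omega_{x,t}}(\xi)\big|\lesssim\ell^{n-n/p}(2^k\ell)^D(1+2^{-k}|\xi|)^D\omega_{x,t}(c_Q).$$
Thus $\cB_k\mathfrak a(x)\lesssim t^{-n/2}2^{kn/2}\ell^{n-n/p}(2^k\ell)^D\omega_{x,t}(c_Q)$. Integrating in $x$, we find
$$\|\cA_k^p\mathfrak a\|_{L^p}^p\lesssim(2^k\ell)^{(n+D)p-n}.$$
This is summable over $k$ with $2^k\ell<1$, and \eqref{atom} follows.

{\bf The case $1<p<2$.} Give $\{0,1,2,\dots\}\times\Rn$ the measure $\nu$ that equals $2^{-kn(1-\theta)}dx$ on $\{k\}\times\Rn$. Consider the linear map with values in $L^2(\Rn)$,
$$\mathcal Uf(k,x):=R^{n/2}t^{-n/2}\psi_k\wh{f\omega_{x,t}}.$$
For every $p\le2$ we have $\|\mathcal Uf\|_{L^p(\nu;L^2)}^p=\sum_k\|\cA_k^pf\|_{L^p}^p$. By the cases already proved, $\mathcal U$ maps $H^1$ to $L^1(\nu;L^2)$ and $L^2$ to $L^2(\nu;L^2)$. The real interpolation space $(H^1,L^2)_{\vartheta,p}$, $1/p=1-\vartheta/2$, is $L^p$ \cite{FRS}. This completes the proof of (2).

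\subsubsection{Proof of (3)}
The ball $B(y,v)$ lies in a cube of side-length comparable to $v+d(y)$ that meets $\{\HL_1f\le\lambda\}$. Hence $\int_{B(y,v)}|f|\lesssim\lambda(v+d(y))^n$. Since $\wh\omega$ is bounded and rapidly decreasing, summation over dyadic annuli gives
$$\int|f(y')|\,\big|\wh\omega(2^k(y-y'))\big|\,dy'\lesssim\lambda(2^{-k}+d(y))^n.$$
We use $\psi^2\lesssim\omega$, expand the square, and bound one of the two windows by $1$:
\begin{align*}
\cA_k^1f(x)^2&\lesssim2^{-kn}t^{-2n}\int\omega(2^{-k}\xi)\big|\wh{f\omega_{x,t}}(\xi)\big|^2d\xi\\
&\le t^{-2n}\iint|f(y)|\,\omega_{x,t}(y)\,|f(y')|\,\big|\wh\omega(2^k(y-y'))\big|\,dy'dy\\
&\lesssim\lambda t^{-2n}\int|f(y)|\,(2^{-k}+d(y))^n\,\omega_{x,t}(y)\,dy.
\end{align*}
If $d(x)\le Ct$, then $1+d(y)/t\lesssim1+|x-y|/t$. Therefore
$$\int_{\{d\le Ct\}}\omega_{x,t}(y)\,dx\lesssim t^n(1+d(y)/t)^{-n-1}.$$
So the sum in (3) is at most a constant times
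$$\lambda\int|f(y)|\sum_{k\ge0}\frac{\big(2^{-k(1-\theta)}+2^{k\theta}d(y)\big)^n}{\big(1+2^{k\theta}d(y)\big)^{n+1}}\,dy.$$
The series is bounded uniformly in $y$, because $0<\theta<1$. \qed

\section{Proof of Theorem \ref{thm1}: sufficiency}\label{sec:1}

The implication (2)$\Rightarrow$(3) is clear, and here we prove (1)$\Rightarrow$(2). We first show that, for any $m$ and any $0<s<\infty$,
\begin{equation}\label{refined}
\mathcal M_s^\sharp\big(T_\sigma(\vec f)\big)(x)\lesssim\sup_{k\ge0}\HL_sF_k(x)=:V(x).
\end{equation}
Let $x\in Q$, $\ell:=\ell(Q)$, and $\kappa:=\min(1,s)$. By Proposition \ref{key1} (2),
$$\sum_{k:\,2^k\ell\ge1}\av{T_{\sigma_k}(\vec f)}_{s,Q}^\kappa\lesssim V(x)^\kappa\sum_{k:\,2^k\ell\ge1}\Big((2^k\ell)^{-nb(s)\kappa}+\wt R_k^{-nb(s)\kappa}\Big)\lesssim V(x)^\kappa.$$
If $\ell\ge1$, this sum contains every $k$, and so $\av{T_\sigma(\vec f)}_{s,Q}\lesssim V(x)$. If $\ell<1$, take $c:=\sum_{k:\,2^k\ell<1}T_{\sigma_k}(\vec f)(c_Q)$. For these $k$ we have $\ell<t_k$, and Proposition \ref{key1} (1) gives
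$$|T_{\sigma_k}(\vec f)(y)-T_{\sigma_k}(\vec f)(c_Q)|\lesssim2^k\ell\inf_QF_k\le2^k\ell\,V(x),\qquad y\in Q.$$
Summing, we obtain $\av{T_\sigma(\vec f)-c}_{s,Q}\lesssim V(x)$. This proves \eqref{refined}.

Now assume condition (1) of the theorem. We apply, in this order, \eqref{order} with $q=\infty$, H\"older's inequality, Proposition \ref{key2} (1), \eqref{tail1} and \eqref{tail3}. For every $k$ and every cube $Q\ni x$, this gives
$$\av{F_k}_{s,Q}\le\prod_{j=1}^l\av{\cA_k^{\rho,r_j}f_j}_{r_j,Q}\lesssim\prod_{j=1}^l[f_j]_{r_j}\big(c_Q,\max(t_k,\ell(Q))\big)\lesssim\MM_{\vec r}(\vec f)(x).$$
Hence $V\lesssim\MM_{\vec r}(\vec f)$, and (2) follows. \qed

\section{Proof of Theorem \ref{thm2}: sufficiency}\label{sec:2}

Assume $m\le m_{\rho,\delta}(\vec p;p)$ and put $\alpha_k:=\prod_j\|\cA_k^{\rho,p_j}f_j\|_{L^{p_j}}$. By \eqref{order}, H\"older's inequality in $x$ and in $k$, and Proposition \ref{key2} (2),
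\begin{equation}\label{alpha}
\|F_k\|_{L^p}\le\wt R_k^{\,nb(p)}\alpha_k,\qquad\|\{\alpha_k\}\|_{\ell^p}\lesssim\prod_{j=1}^l\|f_j\|_{Y^{p_j}}.
\end{equation}

{\bf The case $0<p\le1$.} Summing Proposition \ref{key1} (2) over a grid of unit cubes, we get $\|T_{\sigma_k}(\vec f)\|_{L^p}\lesssim\wt R_k^{-nb(p)}\|F_k\|_{L^p}\le\alpha_k$. Hence $\|T_\sigma(\vec f)\|_{L^p}^p\lesssim\sum_k\alpha_k^p$.

{\bf The case $1<p<\infty$.} Let $g$ be bounded and compactly supported. Since $b(p)=1-a(p')$, we have $\wt R_k^{\,n(b(p)-1/2)}\cB_k^\mu g=\cA_k^{\mu,p'}g$. Propositions \ref{key1} (3) and \ref{key2} (2) then yield
$$\Big|\int T_\sigma(\vec f)\,g\,dx\Big|\lesssim\sum_k\alpha_k\|\cA_k^{\mu,p'}g\|_{L^{p'}}\lesssim\|\{\alpha_k\}\|_{\ell^p}\|g\|_{L^{p'}}.$$

{\bf The case $p=\infty$.} By \eqref{refined} with $s=1$, we have $\|T_\sigma(\vec f)\|_{bmo}\lesssim\sup_k\alpha_k$.

In each case \eqref{bdd} follows from \eqref{alpha}. \qed

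\section{Proof of Theorem \ref{thm3}: sufficiency}\label{sec:3}

Replacing $r_j$ by $\min(r_j,2)$ does not change the condition on $m$, and it can only decrease the right side of \eqref{sparse}. So we assume $1\le r_j\le2$ for $0\le j\le l$. We also assume that no $f_j$ is zero.

\subsection{Reduction to a positive form}
Put $A_{j,k}:=\cA_k^{\rho,r_j}f_j$ for $1\le j\le l$. The following three cases cover all the hypotheses of the theorem.
\begin{enumerate}
\item[(a)] $r_0>1$. Here we put $A_{0,k}:=\cA_k^{\mu,r_0}f_0$.
\item[(b)] $r_0=1$, $l=1$ and $\mu=\rho$. Here we put $A_{0,k}:=\cA_k^{\rho,1}f_0$.
\item[(c)] $r_0=1$, $l\ge2$, and $\sigma$ may be rough. Here we put $A_{0,k}:=[f_0]_1(\cdot,t_k)$.
\end{enumerate}
In all three cases
\begin{equation}\label{positive}
\Big|\int T_{\sigma_k}(\vec f)f_0\,dx\Big|\lesssim\int\prod_{j=0}^lA_{j,k}\,dx.
\end{equation}
In cases (a) and (b), this follows from Proposition \ref{key1} (3), \eqref{order}, and $b(r_0')=1-a(r_0)$. In case (c), Proposition \ref{key1} (1) gives $|T_{\sigma_k}(\vec f)(y)|\lesssim t_k^{-n}\int F_k(z)\omega_{z,t_k}(y)\,dz$. We integrate this against $|f_0|$ and use \eqref{order} with $q=\infty$.

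\subsection{The stopping time argument}
We follow the usual recursive scheme for sparse bounds, as in \cite{Le,CDY}. Fix an integer $K$. For a dyadic cube $Q$ with $\ell(Q)\le1$, set
$$\Lambda(Q):=\sum_{k\le K:\ t_k\le\ell(Q)}\int_Q\prod_{j=0}^lA_{j,k}\,dx.$$
We claim that there is a family $\mathcal P(Q)$ of disjoint dyadic subcubes of $Q$, of total measure at most $|Q|/2$, such that
\begin{equation}\label{recursion}
\Lambda(Q)\le C|Q|\prod_{j=0}^l[f_j]_{r_j}(c_Q,\ell(Q))+\sum_{P\in\mathcal P(Q)}\Lambda(P),
\end{equation}
with $C$ independent of $K$ and $Q$.

Assume the claim and iterate it, starting from all the unit dyadic cubes. The iteration ends, since $\Lambda(P)=0$ when $\ell(P)<t_K$. It produces a sparse family $\mathcal S$, with $E_Q:=Q\setminus\bigcup_{P\in\mathcal P(Q)}P$. By \eqref{tail3},
$$\sum_{k\le K}\int\prod_{j=0}^lA_{j,k}\,dx\lesssim\sum_{Q\in\mathcal S}|E_Q|\inf_Q\MM_{(r_0,\vec r)}(f_0,\vec f)\le\big\|\MM_{(r_0,\vec r)}(f_0,\vec f)\big\|_{L^1}.$$
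Letting $K\to\infty$ and using \eqref{positive}, we obtain \eqref{sparse}.

\subsection{Proof of \eqref{recursion}}
Let $\lambda_j:=[f_j]_{r_j}(c_Q,\ell(Q))$ and $g_j:=f_j\chi_{3Q}$, so that $\|g_j\|_{L^{r_j}}^{r_j}\lesssim\lambda_j^{r_j}|Q|$. For a large constant $C_0$, the open set
$$O:=\bigcup_{j=0}^l\{\HL_{r_j}g_j>C_0\lambda_j\}$$
has measure at most $|Q|/2$. Let $\mathcal P(Q)$ consist of the maximal dyadic subcubes of $Q$ that are contained in $O$. Let $G_k$ be the set obtained from $Q$ by removing the cubes $P\in\mathcal P(Q)$ with $\ell(P)\ge t_k$. In what follows, $k$ ranges over the indices with $k\le K$ and $t_k\le\ell(Q)$. We have
$$\Lambda(Q)=\sum_{P\in\mathcal P(Q)}\Lambda(P)+\sum_k\int_{G_k}\prod_{j=0}^lA_{j,k}\,dx,$$
and we must bound the last sum by $C|Q|\prod_j\lambda_j$.

A point of $G_k\cap O$ lies in some $P\in\mathcal P(Q)$ with $\ell(P)<t_k$, and the parent of $P$ meets $O^c$. Thus
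\begin{equation}\label{near}
\dist(x,O^c)\le2\sqrt n\,t_k,\qquad x\in G_k.
\end{equation}
Let $A'_{j,k}$ be defined like $A_{j,k}$, with $g_j$ in place of $f_j$. By subadditivity, Proposition \ref{key2} (1) and \eqref{tail2},
\begin{equation}\label{split}
A_{j,k}\le A'_{j,k}+C\frac{t_k}{\ell(Q)}\lambda_j\qquad\text{on }Q,\quad0\le j\le l.
\end{equation}
Since $\rho>0$, the numbers $t_k/\ell(Q)\le1$ decrease geometrically in $k$.

We record three estimates. First, Proposition \ref{key2} (1), \eqref{near} and \eqref{tail3} give $A'_{j,k}(x)\lesssim[g_j]_{r_j}(x,t_k)\lesssim\lambda_j$ for $x\in G_k$, except when $j=0$ in case (a). With the same exception, \eqref{split} yields
\begin{equation}\label{E1}
A_{j,k}\lesssim\lambda_j\qquad\text{on }G_k.
\end{equation}
Second, \eqref{split} and Proposition \ref{key2} (2) give
\begin{equation}\label{E2}
\sum_k\int_QA_{j,k}^{r_j}\,dx\lesssim\lambda_j^{r_j}|Q|\qquad\text{whenever }r_j>1.
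\end{equation}
Third, for $1\le j\le l$, and also for $j=0$ in case (b),
\begin{equation}\label{E3}
\sum_k\int_{G_k}A_{j,k}^2\,dx\lesssim\lambda_j^2|Q|.
\end{equation}
If $1<r_j\le2$, this follows from \eqref{E1} and \eqref{E2}. If $r_j=1$, it follows from \eqref{split} and Proposition \ref{key2} (3), applied to $g_j$ with $\theta=\rho$ and $\lambda=C_0\lambda_j$. That result applies because of \eqref{near} and the inclusion $O^c\subset\{\HL_1g_j\le C_0\lambda_j\}$.

In case (a) we have $2\le r_0'<\infty$. So \eqref{E1} and \eqref{E3} give $\sum_k\int_{G_k}A_{1,k}^{r_0'}\lesssim\lambda_1^{r_0'}|Q|$. We combine this with \eqref{E2} for $j=0$ by H\"older's inequality, and bound the other factors by \eqref{E1}. In case (b) we use the Cauchy--Schwarz inequality and \eqref{E3} for $j=0,1$. In case (c) we use the Cauchy--Schwarz inequality and \eqref{E3} for $j=1,2$, and \eqref{E1} for the other factors. Each time we arrive at
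$$\sum_k\int_{G_k}\prod_{j=0}^lA_{j,k}\,dx\lesssim|Q|\prod_{j=0}^l\lambda_j.$$
This proves \eqref{recursion}. \qed

\section{Necessity of the conditions}\label{sec:nec}

\subsection{The condition $s\le r$}
Assume (3) of Theorem \ref{thm1}. Take a nonzero, nonnegative $f\in C_c^\infty(\Rn)$, and put $f_j:=f$ and $\sigma:=\prod_j\wh f(\xi_j)$. Then $\sigma\in\Sym$, and $u:=T_\sigma(\vec f)=(f*f)^l$ is nonzero with compact support. Let $Q\supset\supp u$ be a cube with $|Q|\ge2|\supp u|$. For every $c$ we have $|c|^s|Q|\le2\int_Q|u-c|^s$, and hence $\int|u|^s\lesssim\int_Q|u-c|^s$. It follows that $\mathscr M_s^\sharp u(x)\gtrsim|x|^{-n/s}$ for large $|x|$. On the other hand, $\MM_{\vec r}(\vec f)(x)\lesssim|x|^{-n/r}$. Therefore $s\le r$.

\subsection{A family of examples}
Suppose that one of our inequalities holds for every $\sigma\in\Sym$. Its best constant is a homogeneous, quasi-subadditive function of $\sigma$. It is also lower semicontinuous, because convergence of symbols implies uniform convergence of $T_\sigma(\vec f)$ for fixed $\vec f$. By Baire's theorem, the best constant is bounded on bounded subsets of the Fr\'echet space $\Sym$. So we may test the inequality on a bounded family of symbols.

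The family below adapts the lattice examples with random signs of \cite{MT13}. To detect $\delta>\rho$ we add a phase depending on $x$, as H\"ormander \cite{Ho} did for linear operators on $L^2$.

Let $k$ be large, and write $t=t_k$, $R=R_k$, $\wt R=\wt R_k$. Choose $\phi\in\mathscr S(\Rn)$ with $\supp\wh\phi\subset(-\frac12,\frac12)^n$, $\phi(0)=1$, and $|\phi|\ge\frac12$ on $[-\frac18,\frac18]^n$. Let $\Theta\in C_c^\infty((-\frac12,\frac12)^n)$ be equal to $1$ on $\supp\wh\phi$. Let $\eta\ge0$ be a nonzero smooth function supported in $\{\frac12\le|\xi|\le1\}$. Given exponents $0<q_1,\dots,q_l\le\infty$, define
$$f_j(x):=\phi(x/t)D_j(x/t),\qquad D_j(x):=\sum_{\nu\in\Zn}\varepsilon_{j,\nu}\,\eta(\nu/R)\,e^{2\pi i\nu\cdot x},$$
where the signs $\varepsilon_{j,\nu}=\pm1$ are chosen as follows.

If $q_j\le2$, take $\varepsilon_{j,\nu}:=(-1)^{\nu\cdot e_1}$. The Poisson summation formula then gives, for every $N$,
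$$|D_j(x)|\lesssim R^n\big(1+R\dist(x,\Zn+e_1/2)\big)^{-N}.$$
If $q_j>2$, the Salem--Zygmund inequality \cite[Chapter 6]{Ka} provides signs with $\|D_j\|_{L^\infty}\lesssim(R^n\log R)^{1/2}$. Put $\Gamma_j:=k^{1/2}R^{n(1-a(q_j))}$. In both cases
\begin{equation}\label{inputs}
\|f_j\|_{H^{q_j}}\sim\|f_j\|_{L^{q_j}}\lesssim t^{n/q_j}\Gamma_j,
\end{equation}
where the equivalence holds because $\wh{f_j}$ is supported in an annulus $|\xi|\sim2^k$. Let $I:=[-t/8,t/8]^n$. If $1\le q_j<\infty$, then
\begin{equation}\label{inputmax}
\HL_{q_j}f_j\lesssim\Gamma_j\qquad\text{on }2I.
\end{equation}
Indeed, $|f_j|\lesssim\Gamma_j$ on $3I$, which takes care of cubes of side-length at most $t/8$. For larger cubes we use \eqref{inputs}.

Let $\tau$ be either $t_k$ or $\tau_k$. For $\vec\nu\in(\Zn\cap R\supp\eta)^l$, let $\zeta(\vec\nu)\in\Zn$ be the coordinatewise integer part of $(\tau/t)(\nu_1+\dots+\nu_l)$, and put
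$$v(\vec\nu):=\frac{\zeta(\vec\nu)}\tau-\frac{\nu_1+\dots+\nu_l}t.$$
For any signs $\gamma_\zeta=\pm1$, define
$$\sigma(x,\vec\xi):=2^{km}\sum_{\vec\nu}\gamma_{\zeta(\vec\nu)}\,e^{2\pi ix\cdot v(\vec\nu)}\prod_{j=1}^l\varepsilon_{j,\nu_j}\Theta(t\xi_j-\nu_j).$$
The terms have disjoint supports, contained in $|\vec\xi|\sim2^k$. If $\tau=t$, then $v=0$. Otherwise $\tau=2^{-k\delta}$ and $|v|\le\sqrt n\,2^{k\delta}$. So these symbols form a bounded subset of $\Sym$. By the choice of $\Theta$,
\begin{equation}\label{Tex}
T_\sigma(\vec f)(x)=2^{km}\phi(x/t)^l\sum_{\zeta\in\Zn}\gamma_\zeta N_\zeta\,e^{2\pi i\zeta\cdot x/\tau},\qquad N_\zeta:=\sum_{\zeta(\vec\nu)=\zeta}\prod_{j=1}^l\eta(\nu_j/R).
\end{equation}
Here $N_\zeta\ge0$ and $\sum_\zeta N_\zeta\sim R^{nl}$, and $N_\zeta=0$ unless $|\zeta|\lesssim2^k\tau$.

\begin{lemma}\label{lower}
Let $k$ be sufficiently large.
\begin{enumerate}
\item If $\tau=t_k$ and all $\gamma_\zeta=1$, then $\mathscr M_s^\sharp\big(T_\sigma(\vec f)\big)(0)\gtrsim2^{km}R^{nl}$ for each $0<s<\infty$.
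\item If $\tau=\tau_k$ and $0<p<\infty$, then there are signs $\gamma_\zeta$ such that
$$\av{T_\sigma(\vec f)}_{p,I}\gtrsim2^{km}R^{nl}\wt R^{-nb(p)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), formula \eqref{Tex} reads
$$2^{-km}R^{-nl}\,T_\sigma(\vec f)(2^{-k}x)=\Big(\phi(x/R)\,R^{-n}\sum_\nu\eta(\nu/R)e^{2\pi ix\cdot\nu/R}\Big)^l.$$
As $k\to\infty$, the right side tends to $\wh\eta(-x)^l$ uniformly on $[-1,1]^n$. This limit is a nonzero real analytic Schwartz function, so it is not constant on that cube. Testing $\mathscr M^\sharp_s$ on the cube $[-2^{-k},2^{-k}]^n$ proves (1).

For (2), let first $p\ge2$, and take all $\gamma_\zeta=1$. For a small $c>0$, the sum in \eqref{Tex} has modulus $\gtrsim R^{nl}$ at all points within distance $c2^{-k}$ of $\tau_k\Zn$. These points form a subset of $I$ of measure $\gtrsim\wt R^{-n}|I|$, which gives the claim. Let now $p<2$. At most $C\wt R^n$ of the $N_\zeta$ are nonzero, so $(\sum_\zeta N_\zeta^2)^{1/2}\gtrsim R^{nl}\wt R^{-n/2}$. By Khintchine's inequality, the average of $\av{T_\sigma(\vec f)}_{p,I}^p$ over all choices of signs is $\gtrsim(2^{km}R^{nl}\wt R^{-n/2})^p$. Some choice of signs therefore has the required property.
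\end{proof}

\subsection{The conditions on $m$}
In each of the three theorems we shall obtain, for the appropriate $\vec q$ and $p$,
\begin{equation}\label{test}
2^{km}R^{nl}\wt R^{-nb(p)}\lesssim\prod_{j=1}^l\Gamma_j=k^{l/2}R^{nl}R^{-n\sum_ja(q_j)}.
\end{equation}
Letting $k\to\infty$ then gives $m\le m_{\rho,\delta}(\vec q;p)$.

{\bf Theorem \ref{thm1}.} Take $\vec q=\vec r$ and test (3) at $x=0$. Lemma \ref{lower} (1) and \eqref{inputmax} give \eqref{test} with $p=\infty$. This completes the proof of (3)$\Rightarrow$(1).

{\bf Theorem \ref{thm2}.} Since $H^q\hookrightarrow Y^q$ and $bmo\hookrightarrow BMO$, it suffices to consider the inequality with $H^{p_j}$ and $BMO$. Take $\vec q=\vec p$. Then \eqref{test} follows from \eqref{inputs}, together with Lemma \ref{lower} (2) if $p<\infty$, and with Lemma \ref{lower} (1) for $s=1$ if $p=\infty$.

{\bf Theorem \ref{thm3}.} The bound \eqref{sparse} for $r_0=1$ implies the same bound for $r_0>1$ close to $1$, and $m_{\rho,\delta}(\vec r;r_0')$ is continuous in $r_0$. So we may assume $r_0>1$. Take $\vec q=\vec r$, $p=r_0'$, and the symbol from Lemma \ref{lower} (2). Choose a bounded $f_0$ supported in $I$ such that
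$$\av{f_0}_{r_0,I}=1,\qquad\int T_\sigma(\vec f)f_0\,dx=|I|\av{T_\sigma(\vec f)}_{p,I}.$$
On $2I$ we have $\MM_{(r_0,\vec r)}(f_0,\vec f)\lesssim\HL_{r_0}f_0\prod_j\Gamma_j$ by \eqref{inputmax}, and $\int_{2I}\HL_{r_0}f_0\lesssim|I|$ by Kolmogorov's inequality. If $x\notin2I$, a cube that contains $x$ and meets $I$ has side-length $\gtrsim|x|$. Hence, by \eqref{inputs},
$$\MM_{(r_0,\vec r)}(f_0,\vec f)(x)\lesssim(t/|x|)^{n\sum_{j=0}^l1/r_j}\prod_{j=1}^l\Gamma_j.$$
Since $\sum_{j=0}^l1/r_j>1$, we conclude that $\|\MM_{(r_0,\vec r)}(f_0,\vec f)\|_{L^1}\lesssim|I|\prod_j\Gamma_j$. Thus \eqref{sparse} implies \eqref{test}. \qed

\appendix

\section{Proof of \eqref{tail1}, \eqref{tail2} and \eqref{tail3}}

Write $\ell=\ell(Q)$, and let $t\le\ell$. For $x\in Q$ and $y\notin3Q$ we have $|y-x|\sim|y-c_Q|\gtrsim\ell$, and so
$$t^{-n}\omega_{x,t}(y)\lesssim(t/\ell)^{2J-n}\,\ell^{-n}\omega_{c_Q,\ell}(y).$$
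This gives \eqref{tail2} when $2J-n\ge r$. By Fubini's theorem,
$$\big\langle[f\chi_{3Q}]_r(\cdot,t)\big\rangle_{r,Q}\lesssim\av{f}_{r,3Q}\lesssim[f]_r(c_Q,\ell).$$
Together with \eqref{tail2}, this proves \eqref{tail1} for $t\le\ell$. If $t>\ell$, then $\omega_{x,t}\sim\omega_{c_Q,t}$ for $x\in Q$, and \eqref{tail1} is immediate.

For \eqref{tail3}, let $Q_i$ be the cube with center $x$ and side-length $2^it$. Then
$$[f_j]_{r_j}(z,t)\lesssim\sum_{i\ge0}2^{-2Ji/r_j}\,t^{-n/r_j}\|f_j\|_{L^{r_j}(Q_i)}.$$
Multiply these sums, and in each resulting term replace all the cubes by the largest one. This bounds the left side of \eqref{tail3} by a constant times
$$\MM_{\vec r}(\vec f)(x)\sum_{i_1,i_2,\dots\ge0}2^{-2J\sum_ji_j/r_j}\,2^{n(\max_ji_j)\sum_j1/r_j}.$$
The series converges when $2J>n(\max_jr_j)\sum_j1/r_j$.

\end{document}
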